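\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Nm}{Nm}\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Cov}{Cov}

\title[Optimal uniform counting]{The optimal error term in uniform multiplicative Diophantine counting}
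\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $d\ge2$ and almost every $x\in\R^d$, we count the integers $1\le q<T$ with
$q\|qx_1\|\cdots\|qx_d\|\le b$, simultaneously for all values of $b$. For $0<b\le1$ we find the optimal error term, including its constant. An integral test decides how small $b$ may be if the count is to be asymptotic to its mean; the threshold lies near $(\ln\ln T)^{1/d}(\ln T)^{-d}$. This sharpens and extends a theorem of Bj\"orklund, Fregoli and Gorodnik for $d=2$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge2$ and let $\|\cdot\|$ be the distance to the nearest integer. This paper concerns the small values of
\[
q\cdot\|qx_1\|\cdots\|qx_d\|,\qquad q\in\N,
\]
when $x\in\R^d$ is typical for Lebesgue measure. By Gallagher's theorem \cite{G}, if $\psi$ is non-increasing, then this product is at most $\psi(q)$ infinitely often for almost all or for almost no $x$, according as $\sum_q\psi(q)(\ln q)^{d-1}/q$ diverges or converges. For a fixed $\psi$, the solutions were counted by Wang and Yu \cite{WY}; see also Chow and Technau \cite{CT}.

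In the \emph{uniform} problem the bound on the product may vary with the range of $q$. One asks for the size of
\[
N(x;b,T):=\big|\{1\le q<T:\ q\cdot\|qx_1\|\cdots\|qx_d\|\le b\}\big|,
\]
with an exceptional set of $x$ that does not depend on $b$. (Widmer \cite{W} treated a related count without the factor $q$.) The expected answer is the mean
\[
V(b,T):=\int_{[0,1)^d}N(x;b,T)\,dx .
\]
It is asymptotic to $\frac{2^d}{d!}\,b(\ln T)^d$ when $b$ lies between two fixed powers of $\ln T$.

Bj\"orklund, Fregoli and Gorodnik \cite{BFG1} proved that for $d=2$, $1<\eta<2$ and almost every $x$,
\begin{equation}\label{eq:BFG}
N(x;b,T)=2b(\ln T)^2+O\Big(\big(b^{1-1/\eta}\ln T+b^{2/\eta}(\ln T)^2\big)(\ln\ln T)^{6+\eps}\Big)
\end{equation}
when $(\ln T)^{-\eta}\le b<1$. For $b=(\ln T)^{-\alpha}$ with $1/2<\alpha<2$, the best choice of $\eta$ gives an error of size $V^{2/3}(\ln\ln T)^{6+\eps}$. For $b$ bounded away from zero the error exceeds the main term. More recently, the same authors \cite{BFG3} proved a central limit theorem for $d=2$ and $(\ln T)^{-6/5+\theta}\le b<1$.

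Our main result holds in every dimension $d\ge 2$ and needs no lower bound on $b$. Call a non-decreasing function $\phi:[1,\infty)\to[1,\infty)$ \emph{convergent} if
\[
\int_3^\infty\frac{dT}{T\,(\ln T)\,\phi(T)}<\infty,
\]
and \emph{divergent} otherwise. Put
\[
\sigma^2:=\frac{2\zeta(d)}{\zeta(d+1)}-1 .
\]

\begin{theorem}\label{th:main}
Let $\phi$ be convergent. For almost every $x\in\R^d$ and every $\eps>0$ there is $T_0$ such that for all $T\ge T_0$ and all $0<b\le1$, the quantities $N=N(x;b,T)$ and $V=V(b,T)$ satisfy
\begin{equation}\label{eq:main}
\begin{aligned}
N-V&\le(2\sigma+\eps)\sqrt{V\ln\ln\ln T}+\eps\,\big(V\phi(T)\big)^{1/(d+1)},\\
N-V&\ge-(2\sigma+\eps)\sqrt{V\ln\ln\ln T}.
\end{aligned}
\end{equation}
\end{theorem}

For $d=2$ this replaces \eqref{eq:BFG} by
\[
N(x;b,T)=2b(\ln T)^2+O\Big(b^{1/2}\ln T\,(\ln\ln\ln T)^{1/2}+b^{1/3}(\ln T)^{2/3}(\ln\ln T)^{1/3+\eps}\Big)
\]
for all $0<b\le 1$. Neither term in \eqref{eq:main} can be improved.

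\begin{theorem}\label{th:sharp}
\begin{enumerate}
\item[(i)] Let $0<\gamma<d$. For almost every $x$ and for each choice of sign,
\[
\limsup_{T\to\infty}\ \sup_{(\ln T)^{-\gamma}\le b\le1}\ \frac{\pm\big(N(x;b,T)-V(b,T)\big)}{\sqrt{V(b,T)\ln\ln\ln T}}=2\sigma .
\]
\item[(ii)] Let $\phi$ be divergent. For almost every $x$ and every $K\ge1$ there are arbitrarily large $T$ such that $\phi(T)\le\ln T$ and
\[
N(x;b,T)\ge\Big\lfloor K\big(b(\ln T)^d\phi(T)\big)^{1/(d+1)}\Big\rfloor\quad\text{for all }0<b\le1 .
\]
Moreover, for almost every $x$ the upper bound in \eqref{eq:main} fails for arbitrarily large $T$.
\end{enumerate}
\end{theorem}

For the remaining values of $b$ we prove square-root cancellation, with no claim of optimality.

\begin{theorem}\label{th:large}
For almost every $x$ and every $\eps>0$,
\[
N(x;b,T)=V(b,T)+O_{x,\eps}\big(V(b,T)^{1/2+\eps}\big)\quad\text{for all }b\ge1,\ T\ge2 .
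\]
\end{theorem}

Together these results give the exact range of the asymptotic formula.

\begin{corollary}\label{cor:test}
Let $\omega:[1,\infty)\to[1,\infty)$ be non-decreasing and let $\beta(T)=\omega(T)(\ln T)^{-d}$. Then for almost every $x$,
\begin{align*}
\lim_{T\to\infty}\ \sup_{b\ge\beta(T)}\Big|\frac{N(x;b,T)}{V(b,T)}-1\Big|&=0&&\text{if $\omega^d$ is convergent},\\
\limsup_{T\to\infty}\ \frac{N(x;\beta(T),T)}{V(\beta(T),T)}&=\infty&&\text{if $\omega^d$ is divergent}.
\end{align*}
\end{corollary}

Thus $N\sim V$ holds for $b\ge(\ln\ln T)^{1/d+\eps}(\ln T)^{-d}$, and it fails for $\eps=0$ although $V\to\infty$.

Theorem \ref{th:main} is the case $c=1/2$ of a more general statement. Let $N(x;b,c,T)$ count those $q$ which also satisfy $\max_i\|qx_i\|\le c$, and let $V(b,c,T)$ be its mean.

\begin{theorem}\label{th:general}
For every $\theta>0$, Theorem \ref{th:main} holds with $N=N(x;b,c,T)$ and $V=V(b,c,T)$, uniformly for $(\ln T)^{-\theta}\le c\le1/2$.
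\end{theorem}

By subtraction, the number of these $q$ whose product lies in $(a,b]$ is obtained with an error of the same order, for all $0\le a<b\le1$. This covers the setting of \cite[Theorem 1.2]{BFG1}, without the lower bound on $a$ or the relation between $b$ and $c$ imposed there.

\begin{remark}
The first term in \eqref{eq:main} is Gaussian. Its constant is $2\sigma$, and not $\sqrt2\sigma$, because about $\ln\ln T$ dyadic ranges of $b$ compete. The second term comes from the multiples of a single very good approximation. Related effects are known for weighted empirical processes \cite{Cs,EM}. The number $\sigma^2$ is familiar from central limit theorems for simultaneous approximation \cite{DFV,BG1}.
\end{remark}

\section{Organisation of the paper}\label{sec:org}

Put $n=d+1$. We write $\bP$ and $\E$ for Lebesgue measure and integral on $\R^d/\Z^d$, and we discard the points $x$ with a rational coordinate. For $v=(u,y)\in\R^d\times\R$ let $\Nm(v)=|u_1\cdots u_d\,y|$. Then $N(x;b,c,T)=|\Lambda_x\cap\Omega(b,c,T)|$, where
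\begin{align*}
\Lambda_x&:=\{(p+qx,q):p\in\Z^d,\ q\in\Z\},\\
\Omega(b,c,T)&:=\{(u,y):\ \Nm(u,y)\le b,\ \max_i|u_i|\le c,\ 1\le y<T\}.
\end{align*}

Following \cite{BFG1}, we cut $\Omega$ into diagonal translates of one tile (Section \ref{sec:tess}). Our tiles are cones, so all multiples of a vector lie in the same tile. Most tiles are grouped into slabs, and the others form a thin margin.

Section \ref{sec:mean} bounds the contribution of the margin by Fourier analysis on the torus. It uses Schmidt's truncation of common divisors and his dyadic decomposition \cite{S1}. A different, dynamical treatment of the boundary tiles is developed in \cite{BFG2,BFG3}.

Section \ref{sec:siegel} contains moment estimates on the space of lattices. In Section \ref{sec:smooth} we show that the slab sums are close to martingale differences with respect to the binary digits of $x_1$, with almost constant conditional variances. Such martingales are classical for lacunary series \cite{Be}. Our input is the multiple equidistribution theorem of Bj\"orklund and Gorodnik \cite{BG2}, together with an averaging device from its proof. The theorems are deduced in Sections \ref{sec:main}--\ref{sec:large}.

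Throughout, $L$ is a large power of $2$, we consider $T\le e^L$, and
\[
\ell:=\ln L,\qquad R:=\exp(\sqrt\ell).
\]
So $R=L^{o(1)}$, while $R$ exceeds every fixed power of $\ell$. A quantity is \emph{negligible} if it is $O_A(L^{-A})$ for every $A$. Implied constants may depend on $d$ and on fixed parameters such as $\theta,\eps,A$, but on nothing else. In particular, a sum of $L^{O(1)}$ negligible terms is negligible.

\section{Tessellations}\label{sec:tess}

For $s\in\Z^d$ put $\bar s=(s_1+\dots+s_d)/n$ and $t_i=t_i(s)=s_i-\bar s$, so that $\sum_it_i=\bar s$. Define
\begin{align*}
a_s&:=\operatorname{diag}(2^{t_1},\dots,2^{t_d},2^{-\bar s})\in \mathrm{SL}_n(\R),\\
C_s&:=\{(u,y):\ y>0,\ 2^{-s_i-1}<|u_i|/y\le2^{-s_i}\text{ for all }i\}.
\end{align*}
The cones $C_s$ partition the set $\{y>0,\ \Nm\neq0\}$. For $B>0$ let $C_s(B)=C_s\cap\{\Nm\le B\}$ and $G_s=|\Lambda_x\cap C_s(B)|$. Then $a_sC_s(B)=C_0(B)$. Integration in the variables $u_i/y$ and $y$ gives $\Vol C_s(B)=\kappa B$, where $\kappa=(2\ln2)^d/n$. On $C_s$ we have $2^{-d}(2^{-\bar s}y)^n<\Nm\le(2^{-\bar s}y)^n$. Hence on $C_s(B)$,
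\begin{equation}\label{eq:box}
y\le Q:=2B^{1/n}2^{\bar s},\qquad |u_i|\le2^{-s_i}y\le2B^{1/n}2^{-t_i}.
\end{equation}
The tiles that matter are indexed by
\[
\cS:=\{s\in\Z^d:\ \min_it_i\ge-R,\ \bar s\le L/\ln2+R\}.
\]
We have $|\cS|\ll L^d$, and $|s_i|\ll L$ on $\cS$.

\begin{lemma}\label{lem:tiles}
\begin{enumerate}
\item[(i)] $\E G_s\ll B$. If $B\le1$ and $\bar s\ge R$, then $\E G_s-\kappa B$ is negligible.
\item[(ii)] Consider the points $(u,y)\in\Lambda_x\cap\Omega(B,1/2,e^L)$ whose cone $C_s$ satisfies $s\notin\cS$ or $y\le2^{\bar s-R}$. Their expected number is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) $\E G_s$ is the sum over $q\in\N$ of the measures of the sections of $C_s(B)$ at height $q$. By \eqref{eq:box} it is $\ll Q^n2^{-n\bar s}\ll B$. It is also a Riemann sum of mesh $2^{-\bar s}$ for $\Vol C_0(B)$. The section of $C_0(B)$ at height $y\le2$ has measure $y^d$ times a bounded non-increasing function of $y$. So the integrand has bounded variation, and the error is $O(2^{-\bar s})$.

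(ii) If $s\notin\cS$, then $|u_i|\le1/2$ and $y<e^L$ force $y\le2^{\bar s-R}$. Thus all these points have $\Nm\le2^{-R}$, and \eqref{eq:A2} applies.
\end{proof}

Let $w=\lfloor L^{1/2}\rfloor$. For $k\ge0$ the $k$-th \emph{slab} is
\[
\cS_k:=\{s\in\cS:\ \min_it_i\ge R,\ \ kw+R\le s_1\le(k+1)w-R\}.
\]
The \emph{core} is $\cS^\circ=\bigcup_k\cS_k$ and the \emph{margin} is $\cS^\partial=\cS\setminus\cS^\circ$. There are $O(L^{1/2})$ non-empty slabs, and
\begin{equation}\label{eq:count}
|\cS_k|\ll L^{d-1/2},\qquad|\cS^\partial|\ll RL^{d-1/2}.
\end{equation}

Suppose that $B\le1$ and put $V_0:=BL^d$. For $z=(b,\lambda)\in[0,B]\times[0,L]$ let
\[
\cA(z):=\{\Nm\le b,\ y<e^\lambda\}\cap\bigcup_{s\in\cS^\circ}C_s,\qquad U(z):=\frac{2^d}{d!}\,b\lambda^d .
\]
By \eqref{eq:box}, $\Lambda_x\cap\cA(z)\subset\Omega(b,c,e^\lambda)$ for all $c\ge L^{-\theta}$. A \emph{region} is a set $\cA(z')\setminus\cA(z)$ with $z\le z'$ coordinatewise; this includes the sets $\cA(z')$. In Appendix \ref{sec:vol} we check that
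\begin{align}
\Vol\cA(z)&=U(z)+O(V_0L^{-1/3}),\label{eq:V1}\\
\Vol\big(\cA(z')\setminus\cA(z)\big)&\ll V_0\Big(\frac{b'-b}B+\frac{\lambda'-\lambda}L\Big).\label{eq:V2}
\end{align}

\section{Mean counting in unions of tiles}\label{sec:mean}

For $\cT\subset\cS$, let $N_\cT(b,c,T)$ be the number of points of $\Lambda_x\cap\Omega(b,c,T)$ in the cones $C_s$ with $s\in\cT$. Put
\[
\mathcal D(\cT):=\sup\big\{|N_\cT-\E N_\cT|:\ b\le B,\ L^{-\theta}\le c\le1/2,\ T\le e^L\big\}.
\]

\begin{proposition}\label{prop:mean}
If $B\le1$, then $\E\mathcal D(\cT)\ll1+L^{o(1)}(B|\cT|)^{1/2}$. If $1\le B\le L^A$, then $\E\mathcal D(\cT)\le L^{o(1)}(BL^d)^{1/2}$.
\end{proposition}

We begin with two Fourier estimates.

\begin{lemma}\label{lem:fourier}
Let $W\subset[-\frac12,\frac12]^d$ be a Borel set that meets each line parallel to an axis in at most two intervals. Suppose that $|u_i|\le\delta_i$ on $W$. Let $f$ be the indicator of $W$, viewed on the torus. Then for $k\in\Z$, $r\in\N$ and $i\neq j$,
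\begin{align}
\sum_{\eta:\ \eta_i=k}|\hat f(\eta)|^2&\ll\min(\delta_i,|k|^{-1})^2\prod_{l\ne i}\delta_l,\label{eq:Fa}\\
\sum_{\eta\in r\Z^d,\ \eta_i\ne0}|\hat f(\eta)|^2&\ll\frac{\Vol W}{r}\,\min\Big(1,\ \delta_j+\frac1r\Big).\label{eq:Fb}
\end{align}
\end{lemma}

\begin{proof}
Let $g_k(u')$ be the $k$-th Fourier coefficient of $f$ in $u_i$, as a function of the other variables $u'$. If $\lambda(u')$ is the length of the corresponding section of $W$, then $|g_k|\ll\min(\lambda,|k|^{-1})$. Parseval's identity gives \eqref{eq:Fa}.

Next, $\sum_{k\in r\Z\setminus0}\|g_k\|_2^2\ll\int\lambda/r=\Vol W/r$. The condition $r\mid\eta_j$ replaces $g_k$ by its average over the $r$ shifts of $u_j$ by multiples of $1/r$. At each point at most $2r\delta_j+1$ of the shifts are non-zero. By Cauchy--Schwarz, averaging multiplies $\|g_k\|_2^2$ by at most $\min(1,2\delta_j+1/r)$.
\end{proof}

Let $F(x)=\sum_{q\in\mathcal Q}f_q(qx)$ with $\mathcal Q\subset\N$ finite. Then $\hat F(m)=\sum_{q\mid m}\hat f_q(m/q)$, so for $m\neq0$,
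\begin{equation}\label{eq:CS}
|\hat F(m)|^2\le\big|\{r\in\mathcal Q:r\mid m\}\big|\sum_{q\in\mathcal Q,\ q\mid m}|\hat f_q(m/q)|^2 .
\end{equation}
Summing over $m$, and writing $r'=r/\gcd(q,r)$, we get
\begin{equation}\label{eq:var}
\Var F\le\sum_{q,r\in\mathcal Q}\ \sum_{\eta\in r'\Z^d\setminus0}|\hat f_q(\eta)|^2 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:mean}]
\emph{Step 1: dyadic boxes.} The parameters $\Nm$, $\max|u_i|$ and $\ln y$ range over $(0,B]$, $(0,\frac12]$ and $[0,L)$. Cut each range into $2^h$ equal parts, where $2^h$ is a large fixed power of $L$. By Appendix \ref{sec:vol}, $V(b,c,T)$ varies by $O(1)$ over each relevant cell of this grid, and hence so does $\E N_\cT$. Since $N_\cT$ is monotone in each parameter, we may restrict the supremum to grid points at a cost of $O(1)$.

Let $J$ be a product of three dyadic intervals of this grid. Its \emph{type} is the triple of their lengths. There are $O(\ell^3)$ types and $L^{O(1)}$ boxes $J$. Let $F_s(J)$ count the points of $\Lambda_x\cap C_s$ with $y>2^{\bar s-R}$ whose parameters lie in $J$. Each grid point defines a disjoint union of boxes of distinct types. Using Lemma \ref{lem:tiles}(ii), we obtain
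\begin{equation}\label{eq:RM}
\E\mathcal D(\cT)\ll1+\ell^3\max_{\rm types}\E\Big(\sum_J\Big|\sum_{s\in\cT}\big(F_s(J)-\E F_s(J)\big)\Big|^2\Big)^{1/2},
\end{equation}
where $J$ runs over the boxes of one type. We fix the type.

We have $F_s(J)=\sum_qf_q(qx)$ with $2^{\bar s-R}<q\le Q$. Each $f_q$ is as in Lemma \ref{lem:fourier}, with $\delta_i=\delta_i(q)=2^{-s_i}q$. Put $\Delta_q=\prod_i\delta_i(q)$; then $Q\Delta_Q\ll B$. Let $I(s)=\{i:t_i\ge R\}$. For $i\in I(s)$, the number $\delta_i(Q)$ is negligible by \eqref{eq:box}.

\smallskip
\emph{Step 2: localising the frequencies.} Call $m\neq0$ \emph{bad} if $|m_i|\notin[2^{s_i-R},2^{s_i+R}]$ for some $i\in I(s)$. For $m=q\eta$ this says that $|\eta_i|\delta_i(q)\notin[2^{-R},2^R]$. By \eqref{eq:Fa},
\[
\sum_{q\eta\text{ bad}}|\hat f_q(\eta)|^2\ll\Delta_q\sum_{i\in I(s)}\big(2^{-R}+\delta_i(Q)\big),
\]
which is $\Delta_q$ times a negligible factor. Let $\tau$ be the divisor function. We have $\tau(\gcd\eta)\le\tau(|\eta_i|)$ when $\eta_i\neq0$, and $\sum_{k\le X}\tau(k)^2\ll X\ln^3X$ for $X\ge2$. So \eqref{eq:Fa} also gives
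\[
\sum_{\eta\ne0}\tau(\gcd\eta)^2|\hat f_q(\eta)|^2\ll L^3\Delta_q .
\]
By \eqref{eq:CS}, the bad frequencies contribute at most
\[
\sum_{q\le Q}\tau(q)\sum_{q\eta\text{ bad}}\tau(\gcd\eta)|\hat f_q(\eta)|^2
\]
to $\|F_s(J)\|_2^2$. This is negligible, by Cauchy--Schwarz and $\sum_{q\le Q}\tau(q)\Delta_q\ll BL$.

Fix a smooth even function $\chi$, non-increasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\Pi_s$ be the Fourier multiplier with symbol
\[
\prod_{i\in I(s)}\big(\chi(2^{-s_i-R}m_i)-\chi(2^{-s_i+R+1}m_i)\big).
\]
If $I(s)=\emptyset$, let $\Pi_sF=F-\E F$ instead. The symbol lies in $[0,1]$, vanishes at $0$, and equals $1$ at every $m\neq0$ that is not bad. Hence $F_s(J)-\E F_s(J)-\Pi_sF_s(J)$ is negligible in $L^2$. By Poisson summation, the operators $\Pi_s$ are uniformly bounded on $L^1$.

\smallskip
\emph{Step 3: orthogonality.} Suppose that $I(s)=I(s')=I$ and that the ranges of $\Pi_s$ and $\Pi_{s'}$ are not orthogonal. Then $s_i-s_i'=O(R)$ for $i\in I$, and $t_i(s)-t_i(s')=O(R)$ for $i\notin I$. Since $s_i=t_i+\sum_jt_j$, these conditions force $|s-s'|\ll R$. There are $2^d$ possible sets $I$. So for any functions $Z_s\in L^2$,
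\begin{equation}\label{eq:orth}
\Big\|\sum_{s\in\cT}\Pi_sZ_s\Big\|_2^2\ll R^d\sum_{s\in\cT}\Var Z_s .
\end{equation}

\emph{Step 4: the case $B\le1$.} Write $F_s(J)=F_s^\flat(J)+F_s^\sharp(J)$, where $F_s^\flat$ counts the points $(p+qx,q)$ with $\gcd(p_i,q)\le2^R$ for all $i$. The proportion of residues $p$ modulo $q$ with $\gcd(p,q)>2^R$ is at most $\sum_{g\mid q,\,g>2^R}1/g$. Therefore
\[
\E F_s^\sharp(J)\ll\Delta_Q\sum_{g>2^R}Q/g^2\ll2^{-R}B,
\]
and $\Pi_sF_s^\sharp(J)$ is negligible in $L^1$.

Let $\delta_i=\min(\frac12,\delta_i(Q))$ and $\Delta=\prod_i\delta_i$. Then $\sum_JF_s^\flat(J)\le G^\flat$, where $G^\flat$ counts the points with $1\le q\le Q$, $|p_i+qx_i|\le\delta_i$ and $\gcd(p_i,q)\le2^R$ for all $i$.

To estimate $\E(G^\flat)^2$, take $q=gq'$ and $r=gr'$ with $q',r'$ coprime, and put $m=\max(q',r')$. In the $i$-th coordinate we must sum the overlaps of the intervals $|p+qx_i|\le\delta_i$ and $|p'+rx_i|\le\delta_i$, over the pairs $(p,p')$ modulo $\Z(q,r)$. Each value $k$ of $pr'-p'q'$ is taken by $g$ pairs. Each overlap has length at most $2\delta_i/(gm)$, and is empty unless $|k|\le2\delta_im$. If $k=0$, then $q'\mid p$ and $r'\mid p'$, so $m\le2^R$. Hence the sum of the overlaps is at most $8\delta_i^2+2\delta_i\one_{m\le2^R}/m$. At most $2Q$ pairs $(q,r)$ have a given value of $m$. It follows that
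\[
\E(G^\flat)^2\ll\sum_{q,r\le Q}\Big(\Delta^2+\frac{\Delta\,\one_{m\le2^R}}m\Big)\ll(Q\Delta)^2+Q\Delta R\ll BR .
\]
The counts are non-negative, so $\sum_J\Var F_s^\flat(J)\le\E(G^\flat)^2\ll BR$. In \eqref{eq:RM} we may replace $F_s(J)-\E F_s(J)$ by $\Pi_sF_s^\flat(J)$. Then \eqref{eq:orth} gives the first claim.

\smallskip
\emph{Step 5: the case $B\ge1$.} We use \eqref{eq:var} and \eqref{eq:Fb}. For fixed $q$, the supports of the functions $f_q$ attached to the various $J$ have total measure $O(\Delta_Q)$. For fixed $r'$, the number $g=\gcd(q,r)$ lies in $(2^{\bar s-R}/r',Q/r']$, so there are at most $\sum_gQ/g\ll QR$ pairs $(q,r)$. Thus
\[
\sum_J\Var F_s(J)\ll BR\sum_{r'\le Q}\frac1{r'}\ll BRL .
\]
If $|I(s)|\ge2$, then for each $i$ we can take $j\in I(s)\setminus\{i\}$ in \eqref{eq:Fb}. The $r'$-th term gains a factor $\delta_j(Q)+1/r'$, and the bound improves to $O(BR)$. Only $O(LR^{d-1})$ tiles have $|I(s)|\le1$. So the sum over all tiles is at most $BL^{d+o(1)}$. Now \eqref{eq:RM} and \eqref{eq:orth} give the second claim.
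\end{proof}

\section{Moments of Siegel transforms}\label{sec:siegel}

Let $X$ be the space of unimodular lattices in $\R^n$, and let $\mu$ be its invariant probability measure. Since $n\ge3$, the formulas of Siegel \cite{Si} and Rogers \cite{Ro} state that for non-negative Borel functions $f$ and $g$,
\[
\int_X\sum_{v}f(v)\,d\mu=\frac1{\zeta(n)}\int_{\R^n}f,\qquad
\int_X\sum_{v\ne\pm v'}g(v,v')\,d\mu=\frac1{\zeta(n)^2}\int_{\R^n\times\R^n}g,
\]
where $v,v'$ run over the primitive lattice vectors. So for bounded Borel sets $W,W'\subset\{y>0\}$, the count $|\Lambda\cap W|$ has mean $\Vol W$, and its covariance with $|\Lambda\cap W'|$ is
\[
\Gamma(W,W'):=\frac1{\zeta(n)}\sum_{k,l\ge1}\Vol(k^{-1}W\cap l^{-1}W').
\]
This vanishes if $W$ and $W'$ lie in different cones $C_s$. We have $\sum_{k,l}\max(k,l)^{-n}=2\zeta(d)-\zeta(n)$ and $\min(a,a')\le a^{2/5}a'^{\,3/5}$. Therefore
\begin{equation}\label{eq:Gamma}
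\Gamma(W,W)\le\sigma^2\Vol W,\qquad\Gamma(W,W')\ll(\Vol W)^{2/5}(\Vol W')^{3/5}.
\end{equation}
Equality holds in the first bound if $\alpha W\subset W$ for all $0<\alpha\le1$.

\begin{lemma}\label{lem:tail}
Let $B\le1\le H$ and $G(\Lambda)=|\Lambda\cap C_0(B)|$. Then
\[
\mu(G^2)\ll B,\qquad\mu(G^2\one_{G>H})\ll BH^{-1/4}.
\]
The set of lattices with two primitive points in $C_0(B)$ has measure $O(B^2)$.
\end{lemma}

\begin{proof}
The first and last claims follow from the formulas above.

We have $G=\sum_vm(v)$, where $v$ runs over the primitive points in $C_0(B)$ and $m(v)=\lfloor(B/\Nm v)^{1/n}\rfloor$. Put $P=\sum_{v\ne v'}m(v)m(v')$. Either some $m(v)$ exceeds $G/2$, or $P\ge G^2/2$. Hence
\[
G^2\one_{G>H}\le4\sum_vm(v)^2\one_{m(v)>H/2}+2P\one_{G>H}.
\]
The mean number of $v$ with $m(v)\ge k$ is $O(Bk^{-n})$, so the first term has mean $O(B/H)$. By Rogers' formula, $\mu(P)\ll B^2$.

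The number of lattice points in a fixed ball belongs to $L^p(\mu)$ for every $p<n$, by \cite[Lemma 2]{S2} and \cite[Lemma 3.10]{EMM}. Thus also $\mu(P\one_{G>H})\le H^{-1/2}\mu(G^{5/2})\ll H^{-1/2}$. The geometric mean of the two bounds is $BH^{-1/4}$.
\end{proof}

\section{Smooth approximations and martingales}\label{sec:smooth}

From now until the end of Section \ref{sec:sharp} we assume that $L^{-d-1}\le B\le1$.

\subsection{Equidistribution}
Let $\|\cdot\|_{C^k}$ be the usual norms on $X$, defined by a basis of the Lie algebra. The next result is \cite[Theorem 1.1]{BG2}; the case $r=1$ is due to Kleinbock and Margulis \cite{KM2}. Constants may be added to the test functions by multilinearity.

\begin{theorem}\label{th:BG}
For each $r\ge1$ there are $k$ and $\alpha>0$ such that, for all $\varphi_1,\dots,\varphi_r\in\R+C_c^\infty(X)$ and $s^1,\dots,s^r\in\cS^\circ$,
\[
\E\prod_j\varphi_j(a_{s^j}\Lambda_x)=\prod_j\mu(\varphi_j)+O\Big(e^{-\alpha D}\prod_j\|\varphi_j\|_{C^k}\Big).
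\]
Here $D$ is the least of the numbers $t_i(s^j)$ and $|s^j-s^{j'}|$, $j\ne j'$.
\end{theorem}

Let $\mathsf n(h)$ be the map $(u,y)\mapsto(u+hye_1,y)$. Then
\begin{equation}\label{eq:conj}
a_s\Lambda_{x+he_1}=\mathsf n(2^{s_1}h)\,a_s\Lambda_x .
\end{equation}
By exponential mixing \cite[\S2.4]{KM1}, there are $k$ and $\alpha>0$ such that for $\varphi\in\R+C_c^\infty(X)$ with $\mu(\varphi)=0$,
\begin{equation}\label{eq:mix}
|\mu(\varphi\cdot\varphi\circ\mathsf n(h))|\ll(1+|h|)^{-\alpha}\|\varphi\|_{C^k}^2 .
\end{equation}

Let $\rho=\ell^j$ with $j\ge2$ fixed. We say that $\varphi\in\R+C_c^\infty(X)$ has \emph{complexity} $\rho$ if $\|\varphi\|_\infty\le L^{O(1)}$ and $\|\varphi\|_{C^k}\le e^{O_k(\rho)}$ for all $k$. This property is kept under products of boundedly many functions, and under translation by matrices of norm $e^{O(\rho)}$. For such functions, the error in Theorem \ref{th:BG} is negligible if the sites $s^j$ are more than $\rho\ell$ apart.

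Call a function $\Phi$ on $X$ \emph{tame} if it is bounded by $L^{O(1)}$ and depends only on the numbers of lattice points, and of primitive lattice points, in boundedly many sets $C_0(b)\cap\{y<y_0\}$ with $b\le1$.

\begin{lemma}\label{lem:smooth}
For every tame $\Phi$ there is $\varphi$ of complexity $\ell^2$, with $\|\varphi\|_\infty\le\|\Phi\|_\infty$, such that the set $\{\varphi\ne\Phi\}$ has negligible measure. This holds both for $\mu$ and for the law of $a_s\Lambda_x$, for every $s\in\cS^\circ$.
\end{lemma}

\begin{proof}
Let $\delta=e^{-\ell^2}$. Take a smooth probability density $\psi$ on $\mathrm{SL}_n(\R)$, supported within distance $O(\delta)$ of the identity, with $\|\psi\|_{C^k}\ll\delta^{-O_k(1)}$. Let $\mathcal K$ be the compact set of lattices with no non-zero vector shorter than $\delta$. Put $\varphi=\psi*(\Phi\one_{\mathcal K})$.

Let $\mathcal E_C$ be the set of lattices having a non-zero point within $C\delta$ of the origin or of the boundary of one of the sets that define $\Phi$. For a large constant $C$, we have $\varphi=\Phi$ outside $\mathcal E_C$. These boundaries are uniformly bounded. They lie in boundedly many hyperplanes and dilates, by factors $b^{1/n}\le1$, of a fixed compact piece of a smooth hypersurface. So Siegel's formula gives $\mu(\mathcal E_{2C})\ll\delta$.

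Finally, $\one_{\mathcal E_C}\le\psi*\one_{\mathcal E_{2C}}$, and the right side has complexity $\ell^2$. Apply Theorem \ref{th:BG} with $r=1$.
\end{proof}

Lemma \ref{lem:smooth} and Theorem \ref{th:BG} have two consequences for tame functions and sites in $\cS^\circ$. Both hold up to negligible errors.
\begin{enumerate}
\item[(T1)] $\E\prod_j\Phi_j(a_{s^j}\Lambda_x)=\prod_j\mu(\Phi_j)$, for boundedly many sites more than $\ell^4$ apart.
\item[(T2)] $\E\,\Phi(a_s\Lambda_x)\Phi'(a_{s'}\Lambda_x)=\mu(\Phi\circ a_s\cdot\Phi'\circ a_{s'})$, if $|s-s'|\le\ell^4$.
\end{enumerate}

\subsection{Slab sums}
Let $1\le H\le L^d$. For a region $\cA$ define
\begin{gather*}
F^H_s(\cA):=|\Lambda_x\cap C_s\cap\cA|\,\one_{G_s\le H},\\
Y_k(\cA):=\sum_{s\in\cS_k}\big(F_s^H(\cA)-\E F_s^H(\cA)\big),\qquad S(\cA):=\sum_kY_k(\cA).
\end{gather*}
Each $F_s^H(\cA)$ is a tame function of $a_s\Lambda_x$. Write $G_s\one_{G_s>H}=G_s-G_s\one_{G_s\le H}$. Then Lemma \ref{lem:tiles}(i), (T1) and Lemma \ref{lem:tail} give
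\begin{equation}\label{eq:tailmean}
\sum_{s\in\cS^\circ}\E\,G_s\one_{G_s>H}\ll V_0H^{-5/4}.
\end{equation}

Let $\cF_k$ be the $\sigma$-algebra generated by $x_2,\dots,x_d$ and the first $kw$ binary digits of $x_1$. Define the martingale differences
\[
D_k(\cA):=\E[Y_k(\cA)\mid\cF_{k+1}]-\E[Y_k(\cA)\mid\cF_k].
\]
Primes will refer to a second region $\cA'$.

\begin{lemma}\label{lem:mart}
The norms $\|Y_k-D_k\|_2$ and $\big\|\E[D_kD_k'\mid\cF_k]-\E Y_kY_k'\big\|_1$ are negligible. With $V_1=V_0L^{-1/2}$, we have for each fixed $r\ge1$
\begin{equation}\label{eq:moments}
\E Y_k^{2r}\le L^{o(1)}\big(V_1^r+V_1H^{2r-2}\big).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:smooth} we may replace each summand of $Y_k$ by $X_s=\varphi_s(a_s\Lambda_x)$. Here $\varphi_s$ has complexity $\ell^2$, with $\mu(\varphi_s)=0$, $\|\varphi_s\|_\infty\le2H$ and $\mu(\varphi_s^2)\ll B$. We do the same for $Y_k'$.

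By \eqref{eq:conj}, $X_s$ is Lipschitz in $x_1$ with constant $2^{s_1}e^{O(\ell^2)}$. Since $s_1\le(k+1)w-R$, the difference $X_s-\E[X_s\mid\cF_{k+1}]$ is negligible. So for the first two claims it suffices to show that, for $s,s'\in\cS_k$,
\begin{equation}\label{eq:cond}
\E[X_s\mid\cF_k]\quad\text{and}\quad\E[X_sX'_{s'}\mid\cF_k]-\E X_sX'_{s'}\quad\text{are negligible in }L^2 .
\end{equation}

Let $Z$ be bounded and let $h_*>0$. Replacing $Z$ by the average of $Z(x+he_1)$ over $0\le h\le h_*$ changes $\E[Z\mid\cF_k]$ by at most $2h_*2^{kw}\|Z\|_\infty$. Hence
\begin{equation}\label{eq:vdc}
\|\E[Z\mid\cF_k]\|_2\le2h_*2^{kw}\|Z\|_\infty+\Big(\frac2{h_*}\int_0^{h_*}\big|\E\,Z(x)Z(x+he_1)\big|\,dh\Big)^{1/2}.
\end{equation}

First let $Z=\varphi(a_s\Lambda_x)$, where $\varphi$ has complexity $\rho\le\ell^4$ and $\mu(\varphi)=0$. Take $h_*=2^{-s_1}e^{\rho\ell}$. The first term in \eqref{eq:vdc} is negligible, because $s_1\ge kw+R$. The function $\varphi\cdot\varphi\circ\mathsf n(2^{s_1}h)$ has complexity $\rho\ell$. By Theorem \ref{th:BG}, the expectation in \eqref{eq:vdc} equals its $\mu$-integral up to a negligible error. By \eqref{eq:mix}, this integral is negligible on average over $h$.

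This proves \eqref{eq:cond} for $X_s$. It also proves \eqref{eq:cond} for $X_sX'_{s'}$ when $|s-s'|\le\ell^4$. Indeed, the product is then a function of $a_s\Lambda_x$ of complexity $\ell^4$, and we can subtract its $\mu$-integral.

Now let $|s-s'|>\ell^4$, say with $s_1\ge s_1'$. Then $\E X_sX'_{s'}$ is negligible. Take $Z=X_sX'_{s'}$ and $h_*=2^{-s_1}e^{\ell^3}$. We have $Z(x)Z(x+he_1)=\psi(a_s\Lambda_x)\psi'(a_{s'}\Lambda_x)$, where
\[
\psi=\varphi_s\cdot\varphi_s\circ\mathsf n(2^{s_1}h),\qquad\psi'=\varphi'_{s'}\cdot\varphi'_{s'}\circ\mathsf n(2^{s'_1}h).
\]
Both functions have complexity $\ell^3$. So the expectation is $\mu(\psi)\mu(\psi')$, up to a negligible error. Here $|\mu(\psi')|\le4H^2$, and $\mu(\psi)$ is negligible on average by \eqref{eq:mix}. This completes the proof of \eqref{eq:cond}.

For \eqref{eq:moments}, expand $(\sum_sX_s)^{2r}$. Given $2r$ sites, there is $\rho=\ell^j$ with $2\le j\le4r^2+2$ such that no distance between two of them lies in $(\rho,\rho\ell]$. The sites then fall into clusters of diameter at most $\rho$, which are more than $\rho\ell$ apart. The product over a cluster is a function of complexity $\rho$ at a single site. By Theorem \ref{th:BG}, the expectation is, up to a negligible error, the product of the $\mu$-integrals of these functions.

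A cluster with one member gives $0$. By H\"older's inequality, a cluster with $m\ge2$ members gives $O(BH^{m-2})$. There are at most $L^{o(1)}|\cS_k|^p$ configurations with $p$ clusters. So the total is at most $L^{o(1)}\sum_{p=1}^rV_1^pH^{2r-2p}$, which gives \eqref{eq:moments}.
\end{proof}

\begin{lemma}\label{lem:variance}
If $H\ge L^{9/200}$, then
\begin{equation}\label{eq:cov}
\sum_k\E Y_k(\cA)Y_k(\cA')=\sum_{s\in\cS^\circ}\Gamma(C_s\cap\cA,C_s\cap\cA')+O(V_0L^{-1/200}).
\end{equation}
If $H\ge L^{9/200}$ or $V_0\le L^{1/10}$, then
\begin{equation}\label{eq:varbound}
\sum_k\E Y_k(\cA)^2\le\sigma^2\Vol\cA+O(V_0L^{-1/200}).
\end{equation}
\end{lemma}

\begin{proof}
By (T1), only the $O(L^d\ell^{4d})$ pairs $s,s'$ with $|s-s'|\le\ell^4$ matter. By (T1) and (T2), their covariances may be computed with respect to $\mu$. Removing the truncation changes each covariance by $O(BH^{-1/8})$, by Lemma \ref{lem:tail} and Cauchy--Schwarz. Without truncation the covariance is given by $\Gamma$, and it vanishes for $s\ne s'$. Since $9/1600>1/200$, this gives \eqref{eq:cov}. Then \eqref{eq:varbound} follows from \eqref{eq:Gamma}.

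If $V_0\le L^{1/10}$, we bound each truncated covariance from above by the mean of the untruncated product. This mean is $\Gamma(C_s\cap\cA,C_{s'}\cap\cA)+O(B^2)$. The total error is $O(V_0B\ell^{4d})$, and $B\le L^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{th:general}}\label{sec:main}

\subsection{A uniform exponential bound}
We use Freedman's inequality \cite{F} in the following form. For martingale differences $D_k$ and $v,M,\xi>0$,
\begin{equation}\label{eq:freedman}
\bP\Big(\sum_kD_k\ge\sqrt{2v\xi}+\frac{M\xi}3,\ \ \max_kD_k\le M,\ \ \sum_k\E[D_k^2\mid\cF_k]\le v\Big)\le e^{-\xi}.
\end{equation}
It follows in the usual way from the inequality
\[
e^{\lambda y}\one_{y\le M}\le1+\lambda y+\frac{\lambda^2y^2}{2(1-\lambda M/3)},\qquad y\in\R,\quad0<\lambda<3/M.
\]

\begin{proposition}\label{prop:chain}
Fix $0<\eps<1$ and a sign $\pm$. Assume \eqref{eq:varbound} and let $M\ge1/L$. Let $\cG$ be an event such that $\bP(\cG\cap\{\pm Y_k(\cA)>M\})$ is negligible for all $k$ and all regions $\cA$. Then on $\cG$, outside a set of measure $O(\ell^{-2-\eps})$, we have for all $z\in[0,B]\times[0,L]$
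\[
\pm S(\cA(z))\le\sigma\sqrt{(4+2\eps)U(z)\ln\ell}+\eps\sqrt{V_0\ln\ell}+O\big(1+M\ln^2(\ell+V_0)\big).
\]
\end{proposition}

\begin{proof}
Put $v(\cA)=\sigma^2\Vol\cA+CV_0L^{-1/200}$ with a large constant $C$. By Lemma \ref{lem:mart} and \eqref{eq:varbound}, the following hold on $\cG$ outside a set of negligible measure:
\[
\max_k(\pm D_k)\le2M,\qquad\Big|S-\sum_kD_k\Big|\le M,\qquad\sum_k\E[D_k^2\mid\cF_k]\le v(\cA).
\]
So by \eqref{eq:freedman}, for $\xi\ge1$ and up to a negligible term,
\begin{equation}\label{eq:bern}
\bP\big(\cG\cap\{\pm S(\cA)>\sqrt{2v(\cA)\xi}+2M\xi\}\big)\le e^{-\xi}.
\end{equation}

Let $z_h$ be the result of rounding $z$ down to the grid $2^{-h}(B\Z\times L\Z)$. Take a large constant $h_0$, and let $h_1=h_0+\lceil\log_2(2+V_0)\rceil$. We apply \eqref{eq:bern} to two families of regions.
\begin{itemize}
\item To the $O(4^{h_0})$ regions $\cA(z_{h_0})$, with $\xi=(2+\eps)\ln\ell$.
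\item For $h_0<h\le h_1$, to the $O(4^h)$ regions $\cA(z_h)\setminus\cA(z_{h-1})$, with $\xi=3\ln\ell+2h$. By \eqref{eq:V2}, these have volume $O(2^{-h}V_0)$.
\end{itemize}
There are $L^{O(1)}$ regions in all, so the exceptional set has measure $O(\ell^{-2-\eps})$. Outside it we add up the bounds and use \eqref{eq:V1}. For each grid point $z$ of level $h_1$, this gives
\begin{multline*}
\pm S(\cA(z))\le\sigma\sqrt{(4+2\eps)U(z)\ln\ell}\\
+\big(C'2^{-h_0/3}+o(1)\big)\sqrt{V_0\ln\ell}+O\big(M\ln^2(\ell+V_0)\big),
\end{multline*}
where $C'$ depends only on $d$.

A general $z$ lies between two opposite corners of a cell of level $h_1$. The sum $\sum_sF_s^H(\cA(z))$ is monotone in $z$. By (T1) and \eqref{eq:V2}, its mean varies by $O(1)$ over the cell. Moreover, $U$ varies over the cell by $O(2^{-h_0}V_0)$, with a constant depending only on $d$. The proposition follows on taking $h_0$ large.
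\end{proof}

\subsection{Reduction to dyadic ranges}
Let $L=2^\nu$ and $e^{L/2}<T\le e^L$. Then $\ell=\nu\ln2$ and $\ln\ln\ln T\sim\ln\ell$. Since $\phi$ is monotone and convergent,
\begin{equation}\label{eq:phi}
\sum_\nu\frac1{\phi(e^{L/2})}<\infty,\qquad\frac{\phi(e^{L/2})}\ell\to\infty .
\end{equation}

By \eqref{eq:A2}, $V(L^{-d-1},e^L)\ll1/L$. So almost surely, for large $L$, we have $N=0$ and $V\le1$ whenever $b\le L^{-d-1}$. In this case \eqref{eq:main} is trivial.

It remains to treat $B/2<b\le B$ for the $O(\ell)$ powers of two $B\in[L^{-d-1},1]$. Put $z=(b,\ln T)$. By \eqref{eq:A1}, $V\sim U(z)\asymp V_0$, uniformly in $c$. By the Borel--Cantelli lemma, for each pair $(L,B)$ we may discard a set of measure $O(\ell^{-2-\eps})$. As $\eps$ is arbitrary, it is enough to prove \eqref{eq:main} with $O(\eps)$ in place of $\eps$.

\subsection{The range $V_0>L^{1/10}$}
Take $H=V_0^{9/20}$. The difference $N-V-S(\cA(z))$ consists of the centred contributions of the tiles outside $\cS$, of the margin, and of the core tiles with $G_s>H$. We bound them by Lemma \ref{lem:tiles}(ii), by Proposition \ref{prop:mean} with \eqref{eq:count}, and by \eqref{eq:tailmean}. This gives
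\begin{equation}\label{eq:reduce}
\E\sup|N-V-S(\cA(z))|\ll1+V_0^{1/2}L^{-1/4+o(1)}+V_0^{7/16}\ll V_0^{1/2}L^{-1/200},
\end{equation}
where the supremum is over all $b\le B$, $L^{-\theta}\le c\le1/2$ and $T\le e^L$. By Markov's inequality, the supremum is at most $V_0^{1/2}$ outside a set of measure $O(L^{-1/200})$.

By \eqref{eq:moments}, for every fixed $r$,
\[
\|Y_k\|_{2r}\le L^{o(1)}(V_1^{1/2}+H)\le V_0^{1/2}L^{-1/200+o(1)} .
\]
So Proposition \ref{prop:chain} applies for both signs, with $\cG$ the whole space and $M=V_0^{1/2}L^{-1/400}$. Its error term is $o(V_0^{1/2})$. This proves \eqref{eq:main} in the present range.

\subsection{The lower bound for $V_0\le L^{1/10}$}
If $V_0\le1$, the bound follows from $N\ge0$. Otherwise take $H=V_0^{9/20}$. By Lemma \ref{lem:tiles}, \eqref{eq:count} and \eqref{eq:tailmean},
\[
N-V\ge S(\cA(z))-O\big(V_0L^{-1/3}+V_0^{7/16}\big).
\]
Moreover, $-Y_k\le\sum_{s\in\cS_k}\E G_s\ll L^{-2/5}$ everywhere. Proposition \ref{prop:chain} with the minus sign and $M=L^{-1/3}$ gives the claim.

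\subsection{The upper bound for $V_0\le L^{1/10}$}
Let $\cG$ be the event that both of the following hold:
\begin{itemize}
\item all points of $\Lambda_x\cap\Omega(B,1/2,e^L)$ lie in core tiles;
\item for each $k$, the set $\bigcup_{s\in\cS_k}C_s(B)$ contains at most one primitive point of $\Lambda_x$.
\end{itemize}
The first condition fails with probability $O(V_0L^{-1/3})$. Now fix $s,s'\in\cS^\circ$, possibly equal. The probability of finding distinct primitive points in $C_s(B)$ and $C_{s'}(B)$ is $O(B^2)$, by (T1), (T2) and Section \ref{sec:siegel}. So the second condition fails with probability $O(L^{1/2}V_1^2)$. Altogether $\bP(\cG^c)\ll L^{-1/5}$.

We discard two further events, which do not depend on $B$.
\begin{itemize}
\item Three core tiles in distinct slabs contain points of $\Lambda_x$ with $\Nm\le L^{-d}\ell^{-1/2}$. By (T1), this has probability $O(\ell^{-3/2})$.
\item Some core tile contains a point of $\Lambda_x$ with $\Nm\le\eps^{-n}L^{-d}/\phi(e^{L/2})$. By Lemma \ref{lem:tiles}(i), this has probability $O(1/\phi(e^{L/2}))$.
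\end{itemize}
By \eqref{eq:phi}, both probabilities are summable in $\nu$.

Take $H=(V_0\ell^{1/2})^{1/n}$. On $\cG$, each slab has at most one tile with $G_s\ne0$. For that tile, $G_s=\lfloor(B/\Nm v)^{1/n}\rfloor$, where $v$ is its primitive point. If $G_s>H$, then $\Nm v<L^{-d}\ell^{-1/2}$. So at most two core tiles have $G_s>H$, and each of them has $G_s\le\eps(V_0\phi(T))^{1/n}$.

If $H<1$, then no other tile is occupied, and the upper bound in \eqref{eq:main} follows. If $H\ge1$, then $V\ge\sum_s\E F_s^H(\cA(z))$ gives
\[
N-V\le S(\cA(z))+2\eps\big(V_0\phi(T)\big)^{1/n}.
\]
On $\cG$ we have $Y_k\le H$, so Proposition \ref{prop:chain} applies with the plus sign and $M=H$. Its error term is $O(H\ln^2(\ell+V_0))$. For $V_0>\ell^{10}$ this is $o(V_0^{1/2})$. For $V_0\le\ell^{10}$ it is $o((V_0\ell)^{1/n})$, hence $o((V_0\phi(T))^{1/n})$ by \eqref{eq:phi}. This completes the proof of Theorems \ref{th:general} and \ref{th:main}. \qed

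\section{Proof of Theorem \ref{th:sharp}}\label{sec:sharp}

\subsection{The constant $2\sigma$}
The upper bound in (i) follows from Theorem \ref{th:main}, with $\phi(T)=(\ln\ln T)^2$ for large $T$. We prove the lower bound for the plus sign; the other sign is identical.

Take $B=1$, so that $V_0=L^d$, and take $H=V_0^{9/20}$. Let $\eps_0=\min(\gamma/2,10^{-3}/n)$. Consider the set
\[
\mathcal Z=\big\{(b,\lambda)=(\ell^{-50i},L\ell^{-50j}):\ i,j\in\N,\ \ b\ge L^{-\eps_0},\ \ \lambda\ge L^{1-\eps_0}\big\}.
\]
Then $|\mathcal Z|\asymp(\ell/\ln\ell)^2$. On $\mathcal Z$ we have $b\ge\lambda^{-\gamma}$ and $U(z)\gg V_0L^{-1/1000}$. For $z\in\mathcal Z$ put
\[
Z_z=\frac1{\sigma\sqrt{U(z)}}\sum_kD_k(\cA(z)).
\]

We first compute covariances. Equality holds in the first bound of \eqref{eq:Gamma} for the sets $C_s\cap\cA(z)$. So by \eqref{eq:cov} and \eqref{eq:V1}, $\E Z_z^2=1+O(L^{-1/250})$.

Let $z\ne z'$. Only $O(\min(\lambda,\lambda')^d)$ core tiles meet both $\cA(z)$ and $\cA(z')$ in sets of non-negligible volume. So \eqref{eq:cov} and the second bound of \eqref{eq:Gamma} give
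\[
|\E Z_zZ_{z'}|\ll\Big(\frac{\min(\lambda,\lambda')}{\max(\lambda,\lambda')}\Big)^{d/2}\Big(\frac{\min(b,b')}{\max(b,b')}\Big)^{1/10}+L^{-1/250}\ll\ell^{-5}.
\]

By \eqref{eq:moments}, $\sum_k\E D_k^4\le V_0^2L^{-1/5+o(1)}$. By Cauchy--Schwarz, the third absolute moments of the increments of $Z_z$ therefore have sum $O(L^{-1/20})$.

We now apply Lindeberg's method to the pair $(Z_z,Z_{z'})$. Replace its increments, starting from the last one, by independent centred Gaussian vectors with the same covariances. By Lemma \ref{lem:mart}, the first two conditional moments agree up to negligible errors. So by Taylor's formula, the mean of a test function with bounded $C^3$ norm changes by $O(L^{-1/20})$. The resulting Gaussian vector has covariance matrix $\mathrm{Id}+O(\ell^{-5})$. Replacing it by a standard Gaussian vector costs a further $O(\ell^{-5})$.

Fix $0<\eps<1$ and let $a=(2-\eps)\sqrt{\ln\ell}$. Choose $g$ with $\one_{[a+1,\infty)}\le g\le\one_{[a,\infty)}$ and $\|g\|_{C^3}\ll1$. Its standard Gaussian mean is $p=\ell^{-(2-\eps)^2/2+o(1)}$. We have shown that
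\[
\E g(Z_z)=p+O(\ell^{-5}),\qquad\E g(Z_z)g(Z_{z'})=p^2+O(\ell^{-5})\quad(z\ne z').
\]
Here $p^2\ge\ell^{-4}$ and $p|\mathcal Z|\to\infty$. By Chebyshev's inequality, $\sum_zg(Z_z)>0$ with probability tending to one.

Combine this with Lemma \ref{lem:mart}, \eqref{eq:reduce} and \eqref{eq:A1}. With probability tending to one, some $(b,\lambda)\in\mathcal Z$ satisfies
\[
N(x;b,T)-V(b,T)\ge(2-2\eps)\sigma\sqrt{V(b,T)\ln\ln\ln T},\qquad T=e^\lambda .
\]
Events whose probabilities tend to one occur infinitely often almost surely. This proves (i).

\subsection{The integral condition}
Let $\phi$ be divergent and let $K\in\N$. By Gallagher's theorem, for almost every $x$ there are infinitely many $q$ such that, with $T=q^2$,
\[
q\prod_i\|qx_i\|\le\frac1{K^n(\ln T)^d\phi(T)} .
\]
The convergence part of the same theorem shows that $\phi(T)\le\ln T$ for all but finitely many of them.

Let $b\le1$ and $1\le k\le K(b(\ln T)^d\phi(T))^{1/n}$. Since $\|kqx_i\|\le k\|qx_i\|$, we get $kq\prod_i\|kqx_i\|\le b$. Also $k\le K\ln T<q$ for large $q$, so $kq<T$. This proves the lower bound in (ii).

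For the last assertion we may replace $\phi$ by $\max(\phi,\ln\ln T)$, which is still divergent. Indeed, either the two functions agree for large $T$, or $\phi(T)\le\ln\ln T$ for arbitrarily large $T$. In the second case every tail of the new integral is at least $1$.

For the values of $T$ found above, take $b=(\ln T)^{-d}/\phi(T)$. Then $N\ge K$, while $V\asymp1/\phi(T)$. So $V$ and the right side of the upper bound in \eqref{eq:main} are bounded independently of $K$. \qed

\section{Proof of Theorem \ref{th:large} and Corollary \ref{cor:test}}\label{sec:large}

\begin{proof}[Proof of Theorem \ref{th:large}]
Let $e^{L/2}<T\le e^L$ and $B/2<b\le B$, where $B\ge1$ is a power of two. We may assume that $b<T$, since otherwise $N=V$. Fix a large $A$, depending on $\eps$.

If $B\le L^A$, then $V\asymp BL^d$. Proposition \ref{prop:mean} with $\cT=\cS$ and Lemma \ref{lem:tiles}(ii) give $\E\sup|N-V|\le(BL^d)^{1/2}L^{o(1)}$. The claim follows from Markov's inequality and the Borel--Cantelli lemma.

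If $L^A<B\le2e^L$, then $V\gg B$, because every $q\le b$ is counted. We repeat Step 1 of the proof of Proposition \ref{prop:mean}, without tiles. We use dyadic intervals of integers $q\le e^L$, and a dyadic grid in $b$ of mesh about $e^{-L}$. There are $O(L^2)$ types. Let $F(J)$ be the count attached to a box $J$. For each type, \eqref{eq:var} and \eqref{eq:Fb} give
\[
\sum_J\Var F(J)\ll\sum_{q,r\le e^L}\frac{BL^{d-1}}q\cdot\frac{\gcd(q,r)}r\ll BL^d\sum_{q\le e^L}\frac{\tau(q)}q\ll BL^{d+2}.
\]
Hence $\E\sup|N-V|\ll B^{1/2}L^{d+3}$. So $\sup|N-V|\le B^{1/2+\eps}$ outside a set of measure $O(L^{d+3}B^{-\eps})$. If $A\eps>d+4$, these measures are summable over $L$ and $B>L^A$.

Bounded values of $T$ are absorbed by the implied constant, since $V\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:test}]
Put $\phi=\omega^d$, and suppose first that $\phi$ is convergent. For $\beta(T)\le b\le1$ we have $V\gg\omega(T)$, so $(V\phi(T))^{1/n}\ll V$. By \eqref{eq:phi}, also $\ln\ln\ln T=o(V)$. Thus Theorem \ref{th:main} gives $N\sim V$ uniformly in this range. Theorem \ref{th:large} covers $b\ge1$.

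If $\phi$ is divergent, take $T$ as in Theorem \ref{th:sharp}(ii). Then $\beta(T)\le1$ and $V(\beta(T),T)\asymp\omega(T)$, while $N(x;\beta(T),T)\ge\lfloor K\omega(T)\rfloor$. Since $K$ is arbitrary, the claim follows.
\end{proof}

\appendix
\section{Volume estimates}\label{sec:vol}

The set of $u\in[-c,c]^d$ with $\prod_i|u_i|\le\xi$ has measure $(2c)^dg(\xi c^{-d})$, where
\[
g(y)=y\sum_{j<d}\frac{\ln^j(1/y)}{j!}\quad(y\le1),\qquad g(y)=1\quad(y\ge1).
\]
The function $g$ is non-decreasing and concave, and
\[
V(b,c,T)=(2c)^d\sum_{1\le q<T}g\Big(\frac b{qc^d}\Big).
\]
By monotonicity, this differs from $\Vol\Omega(b,c,T)$ by at most its first term. Comparison with the integral gives
\begin{equation}\label{eq:A1}
V(b,c,T)=\frac{2^d}{d!}\,b(\ln T)^d\Big(1+O\Big(\frac{\ln\ln T}{\ln T}\Big)\Big)
\end{equation}
when $b$ and $c$ lie between fixed powers of $\ln T$. For all $b>0$ and $T\ge3$,
\begin{equation}\label{eq:A2}
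V(b,c,T)\ll b\big(\ln T+\ln(2+1/b)\big)^d .
\end{equation}
For $d=2$ and $b\le1$ we get $V(b,T)=2b(\ln T)^2+O(b\ln(2/b)\ln T)$. This gives the formula stated after Theorem \ref{th:main}; for $b\le(\ln T)^{-3}$ that formula holds because $N=0$ for large $T$.

For $b\le b'$ and $c\le c'$, the properties of $g$ give
\[
V(b',c',T)\le(c'/c)^d\big(V(b,c,T)+V(b'-b,c,T)\big).
\]
Also, when $b\le L^A$ and $q\le e^L$, the $q$-th term of $V$ is at most $\min(1,L^{O(1)}/q)$. Together with \eqref{eq:A2}, this shows that $V$ varies by $O(1)$ over the grid cells used in Section \ref{sec:mean} (where $c\gg L^{-\theta}$) and in Section \ref{sec:large}.

We turn to \eqref{eq:V1}. The linear map $(t_i)\mapsto(s_i)$ has determinant $n$. So the number of $s\in\Z^d$ with $\min_it_i\ge0$ and $\bar s\le\lambda/\ln2$ is $n(\lambda/\ln2)^d/d!+O(L^{d-1})$. For a core tile, $\Vol(C_s\cap\cA(z))$ equals $\kappa b$ if $\bar s\le\lambda/\ln2-1$, and it is negligible if $\bar s\ge\lambda/\ln2+R$. The remaining core tiles and the margin comprise $O(RL^{d-1/2})$ tiles, each of volume $O(B)$. Since $\kappa n=(2\ln2)^d$, we obtain \eqref{eq:V1}.

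For \eqref{eq:V2}, use $\Nm$, $\ln y$ and $\ln(|u_i|/y)$, $2\le i\le d$, as coordinates in each orthant. The Jacobian is $1$, and on the core tiles each of the last $d-1$ coordinates lies in an interval of length $O(L)$. So increasing $\lambda$ to $\lambda'$ adds volume $O(BL^{d-1}(\lambda'-\lambda))$. Increasing $b$ to $b'$ adds at most $\kappa(b'-b)$ for each of the $O(L^d)$ tiles.

\end{document}
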